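\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathcal{Z}}

\title{\large\bf Joint Moments of Hardy's Function, Painlev\'e III$'$\\ and Small Gaps Between Zeros of the Zeta Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hughes's conjecture expresses the joint moments of total degree $2s$ of Hardy's function and its derivative through a random variable $\X(s)$ governed by the $\sigma$-Painlev\'e III$'$ equation. We prove that the conjecture for any single non-integer $s>0$ implies Montgomery's conjecture that the zeros of the zeta function have arbitrarily small normalised gaps. The Riemann Hypothesis is not assumed, and the quantitative form of the result has the exponent predicted by random matrix theory. For irrational or half-integer $s$ we also show, on the Riemann Hypothesis, that the conjecture refutes the Alternative Hypothesis. The small gaps are forced by the nonlinearity of the Painlev\'e equation. Finally, for every integer $s$, the matrix model of the Alternative Hypothesis has exactly the same joint moments as a Haar unitary matrix.
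\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}

We recall the random variables $\X(s)$ and then describe the three subjects that meet in this paper.

\begin{defn}
For $s>-\frac12$, let $\mathbf H_N$ be an $N\times N$ Hermitian matrix with the Hua--Pickrell law
\[
\mathfrak M_N^{(s)}(d\mathbf H)=\mathrm{const}\cdot\det(1+\mathbf H^2)^{-s-N}\,d\mathbf H .
\]
Then $\X(s)$ is the limit in distribution of $N^{-1}\mathrm{Tr}\,\mathbf H_N$.
\end{defn}

The limit exists by \cite{BO}, and Qiu \cite{Qiu} identified it with the principal value sum of a determinantal point process.

\paragraph{Joint moments of random unitary matrices.}
For a unitary matrix $\mathbf U$ with eigenvalues $e^{i\theta_1},\dots,e^{i\theta_N}$, put $\mathbf G_{\mathbf U}(\theta)=\prod_j2\sin\frac{\theta-\theta_j}{2}$. When $\mathbf U$ is Haar distributed, set
\begin{equation}\label{eq:RN}
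\mathcal R_N(s,h)=\E\left(|\mathbf G_{\mathbf U}(0)|^{2s-2h}|\mathbf G_{\mathbf U}'(0)|^{2h}\right).
\end{equation}
Assiotis, Keating and Warren \cite{AKW} proved that, for $0\le h<s+\frac12$,
\[
\lim_{N\to\infty}\frac{\mathcal R_N(s,h)}{N^{s^2+2h}}=\frac{G(s+1)^2}{G(2s+1)}\,2^{-2h}\,\E|\X(s)|^{2h}<\infty ,
\]
where $G$ is the Barnes function. Assiotis, Bedert, Gunes and Soor \cite{ABGS} then showed that the characteristic function of $\X(s)$ is a tau function of Painlev\'e III$'$ for every real $s>-\frac12$. See \cite{BW} for recent extensions.

\paragraph{Hughes's conjecture.}
Let $\Z(y)=e^{i\vartheta(y)}\zeta(\frac12+iy)$ be Hardy's function. Following Keating and Snaith \cite{KS}, Hughes \cite{Hughes} conjectured that, in the form given in \cite{AKW},
\begin{equation}\label{eq:Hughes}
\frac1T\int_0^T|\Z(y)|^{2s-2h}|\Z'(y)|^{2h}\,dy\sim c(s)\,2^{-2h}\,\E|\X(s)|^{2h}\,(\log T)^{s^2+2h},
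\end{equation}
with an explicit constant $c(s)>0$. This is classical for $s=1,2$ and integer $h$, and Conrey and Ghosh \cite{CG} proved the case $(s,h)=(1,\frac12)$ on the Riemann Hypothesis (RH). Bounds of the right order are available in various ranges \cite{HRS,CH}, as are asymptotics to the right of the critical line \cite{NW}. No case of \eqref{eq:Hughes} with non-integer $s$ is known.

\paragraph{Small gaps between zeros.}
Let $0<\gamma_1\le\gamma_2\le\cdots$ be the ordinates of the zeros of $\zeta$, listed with multiplicity, and let
\[
g_n=(\gamma_{n+1}-\gamma_n)\frac{\log\gamma_n}{2\pi}.
\]
Montgomery \cite{Mon} conjectured that $\liminf g_n=0$. This is open even on RH, where the classical methods stop slightly above $\frac12$; see for example \cite{Pre}. The standard obstruction is the Alternative Hypothesis \cite{CI,FGL}. We use the form which says that the distance from $g_n$ to $\frac12\mathbb Z$ tends to zero.

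Lagarias and Rodgers \cite{LR} and Tao \cite{Tao} showed that the Alternative Hypothesis is consistent with the known correlations of the zeros. Rodgers and Vallabhaneni \cite{RV} showed that Tao's matrix model for it also reproduces the even moments of the characteristic polynomial. The ratios conjecture does imply Montgomery's conjecture \cite{CS}, but it places zeta functions in the denominator, where close zeros are visible. We ask whether a conjecture about positive powers can detect them.

\subsection{Main results}

The answer depends on whether $s$ is an integer. We need only the following part of Hughes's conjecture.

\begin{defn}
Let $s>0$. We say that $\mathrm H(s)$ holds if there are a constant $c(s)>0$ and a nonempty open interval $J\subset(0,s+\frac12)$ such that \eqref{eq:Hughes} is true for $h=0$ and for each $h\in J$.
\end{defn}

No error term or uniformity is required. One may take $J\subset(0,s)$, in which case the integrand in \eqref{eq:Hughes} is small near a close pair of zeros. We prove no new case of \eqref{eq:Hughes}: our results about $\zeta$ are conditional on $\mathrm H(s)$, whereas Theorems \ref{thm:abstract} and \ref{thm:ACUE} are unconditional.

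\paragraph{Small gaps.}
Let $\PP_T$ be the probability measure on $[T,2T]$ with density proportional to $|\Z|^{2s}$. For $\delta>0$ and $\delta'\ge0$, let $\mathcal E_T(\delta',\delta)$ be the set of $y\in[T,2T]$ for which some $n$ satisfies
\[
y-\frac{\delta}{\log T}<\gamma_n\le\gamma_{n+1}<y+\frac{\delta}{\log T},
\qquad \gamma_{n+1}-\gamma_n\ge\frac{\delta'}{\log T}.
\]

\begin{thm}\label{thm:gaps}
Suppose that $\mathrm H(s)$ holds for one $s>0$ that is not an integer. Then $\liminf g_n=0$. More precisely,
\[
\liminf_{T\to\infty}\PP_T\big(\mathcal E_T(0,\delta)\big)>0\qquad\text{for every }\delta>0,
\]
and for every $A>4s+4$,
\[
\limsup_{\delta\to0}\ \delta^{-A}\limsup_{T\to\infty}\PP_T\big(\mathcal E_T(0,\delta)\big)=\infty .
\]
\end{thm}

\begin{rmk}
The exponent $4s+4$ is the one predicted by random matrix theory. Under Haar measure weighted by $|\mathbf G_{\mathbf U}(0)|^{2s}$, the rescaled two-point function near the origin has order $|x|^{2s}|x'|^{2s}(x-x')^2$. Its integral over $[-\delta,\delta]^2$ has order $\delta^{4s+4}$.
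\end{rmk}

\paragraph{The Alternative Hypothesis.}
The Alternative Hypothesis allows gaps that tend to zero. To refute it we need gaps that are small but bounded below.

\begin{thm}\label{thm:distinct}
Assume RH, and suppose that $\mathrm H(s)$ holds for one $s>0$ that is irrational or belongs to $\frac12+\mathbb Z$. Then for every $\delta>0$ there is $\delta'>0$ such that
\[
\liminf_{T\to\infty}\PP_T\big(\mathcal E_T(\delta',\delta)\big)>0 .
\]
In particular, the Alternative Hypothesis is false.
\end{thm}

Removing the weight $|\Z|^{2s}$ gives a count of small gaps.

\begin{cor}\label{cor:count}
In the setting of Theorem \ref{thm:gaps}, suppose that $s<2$ or that RH holds. Then for all $\delta,\varepsilon>0$ and all large $T$,
\[
\#\{n:\ \gamma_n\le T,\ g_n<\delta\}\ \ge\ T(\log T)^{1-s^2-\varepsilon}.
\]
In the setting of Theorem \ref{thm:distinct}, the same bound holds for the gaps with $\delta'<g_n<\delta$, for a suitable $\delta'>0$.
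\end{cor}

\paragraph{Random entire functions.}
Both theorems follow from a statement about local limits of $\Z$. These limits are analogues of the random entire functions of \cite{CNN,LV}, but we assume nothing about the distribution of their zeros. For real $u$ write $\xi_u(z)=\xi(z+u)/\xi(u)$.

\begin{defn}
A random entire function $\xi$, real on $\mathbb R$ and with $\xi(0)=1$, is $s$-stationary if $\E\sup_{|z|\le R}|\xi(z)|^{2s}<\infty$ for every $R$ and, for almost every real $u$,
\begin{equation}\label{eq:stat}
\E\left(|\xi(u)|^{2s}F(\xi_u)\right)=\E F(\xi)\qquad\text{for all Borel }F\ge0 .
\end{equation}
\end{defn}

Let $d(u)$ be the minimum of $1$ and the distance from $u$ to the second nearest complex zero of $\xi$, counted with multiplicity. Define $d^*(u)\ge d(u)$ in the same way, counting each zero once.

\begin{thm}\label{thm:abstract}
Let $s>0$ be a non-integer. Let $\xi$ be $s$-stationary, with $|\xi'(0)|$ distributed as $|\X(s)|$. Then
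\[
\E\big(d(0)^{-B}\big)=\infty\qquad\text{for every }B>4s+4 .
\]
If $s$ is irrational or belongs to $\frac12+\mathbb Z$, the same is true of $d^*(0)$.
\end{thm}

The idea is as follows. Put $\kappa=2s+1$. Isolated simple zeros contribute terms $t^{\kappa},t^{\kappa+2},\dots$ to the expansion of $\E\cos(t\xi'(0)/2)$ at $t=0$. If close pairs are too rare, there are no other singular terms up to order $2\kappa+2$. The Painlev\'e equation is quadratic in the characteristic function, so it multiplies these terms together and produces $t^{2\kappa+2}$ with a nonzero coefficient. When $s$ is not an integer, nothing can cancel this term.

Expansions of tau functions in such families of powers are well known \cite{Jimbo,GIL}. We do not use these results, and work directly from the equation proved in \cite{ABGS}.

\paragraph{Integer values of $s$.}
In Section \ref{sec:ACUE} we show that for integer $s$ the matrix model of the Alternative Hypothesis has exactly the joint moments \eqref{eq:RN}, for all admissible real $h$. It follows that Theorem \ref{thm:abstract} fails at every positive integer.

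\section{Proofs of the Main Results}
\subsection{Preliminaries}

Throughout, $s>0$ is fixed, $\kappa=2s+1$, and $\phi(t)=\E e^{it\X(s)/2}$. We use the following results of \cite{ABGS}.

\begin{thm}[Assiotis, Bedert, Gunes and Soor]\label{thm:ABGS}
The function $\phi$ is even and positive. The function $\tau(t)=t\frac{d}{dt}\log\phi(t)$ is real analytic on $(0,\infty)$ and satisfies
\begin{equation}\label{eq:sigma}
(t\tau'')^2=-4t(\tau')^3+4(s^2+\tau)(\tau')^2+t\tau'-\tau .
\end{equation}
Moreover, for $t\ge0$ the characteristic function $\E e^{it\,\mathrm{Tr}\,\mathbf H_N/(2N)}$ equals
\[
f_N(t)=\frac{e^{-t/2}}{C_N}\int_{(0,\infty)^N}\prod_{j=1}^N\Big(y_j+\frac tN\Big)^sy_j^se^{-y_j}\,\Delta(\mathbf y)^2\,d\mathbf y ,
\]
where $\Delta$ is the Vandermonde determinant and $C_N>0$. The functions $f_N$ converge locally uniformly on $\Re t>0$ to a holomorphic extension of $\phi|_{(0,\infty)}$.
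\end{thm}

Since $s>0$, we have $|f_N(t)|\le e^{|t|/2}f_N(|t|)\le e^{|t|/2}$. Hence the extension satisfies
\begin{equation}\label{eq:bounded}
|\phi(t)|\le e^{|t|/2},\qquad \Re t>0 .
\end{equation}

We also use two facts from \cite{BO}; see also \cite[\S2.1]{ABGS}. The $k\times k$ corner of a matrix with law $\mathfrak M_N^{(s)}$ has law $\mathfrak M_k^{(s)}$. The unordered eigenvalues have density $\Delta(\mathbf x)^2\prod_j(1+x_j^2)^{-s-N}/\mathfrak Z_N^{(s)}$, where
\begin{equation}\label{eq:Z}
\mathfrak Z_N^{(s)}=\pi^N2^{-N(N+2s-1)}\prod_{k=1}^N\frac{\Gamma(k)\Gamma(2s+k)}{\Gamma(s+k)^2}.
\end{equation}

Finally, we recall Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Tit}. Suppose that $g$ is holomorphic and $|g/g(z_0)|<e^L$ on $|z-z_0|\le r$, where $L>1$. Then
\begin{equation}\label{eq:Landau}
\frac{g'(z)}{g(z)}=\sum_{|\rho-z_0|\le r/2}\frac1{z-\rho}+O\Big(\frac Lr\Big),\qquad |z-z_0|\le\frac r4 .
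\end{equation}
The sum is over zeros with multiplicity, and it has $O(L)$ terms by Jensen's formula.

\subsection{Proofs}

We first show that the leading singular term of $\phi$ is present.

\begin{prop}\label{prop:tail}
We have $\PP(|\X(s)|\ge x)\gg x^{-\kappa}$ for $x\ge1$.
\end{prop}

\begin{proof}
Under $\mathfrak M_2^{(s+1)}$ the matrix entries have finite second moments. By the corner property and unitary invariance, under $\mathfrak M_{N-1}^{(s+1)}$ both $(\mathrm{Tr}\,\mathbf H)^2$ and $\mathrm{Tr}\,\mathbf H^2$ have mean $O(N^2)$. So for some $C\ge1$ independent of $N$, the eigenvalues satisfy
\[
\Big|\sum_{j<N}x_j\Big|\le CN,\qquad\sum_{j<N}x_j^2\le C^2N^2
\]
with probability at least $\frac12$.

To such a configuration adjoin a largest point $Nv$, with $v\ge2C$. The density of the new configuration under $\mathfrak M_N^{(s)}$ is the old density multiplied by
\[
\frac{\mathfrak Z_{N-1}^{(s+1)}}{\mathfrak Z_N^{(s)}}\,(1+N^2v^2)^{-s-N}(Nv)^{2N-2}\prod_{j<N}\Big(1-\frac{x_j}{Nv}\Big)^2 .
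\]
By \eqref{eq:Z}, the first factor is a constant times $\Gamma(2s+N+1)/\Gamma(N)\asymp N^{2s+1}$. The product is at least $e^{-3/2}$, because $\log(1-a)\ge-a-a^2$ for $|a|\le\frac12$. Hence, uniformly in $N$,
\[
\PP\big(N^{-1}\mathrm{Tr}\,\mathbf H_N\ge x\big)\gg N^{2s+1}\int_{x+2C}^\infty(Nv)^{-2s-2}\,N\,dv\gg x^{-\kappa}.
\]
Letting $N\to\infty$ finishes the proof.
\end{proof}

Next we put \eqref{eq:sigma} in Hirota's bilinear form, a standard device for tau functions (see for example \cite{BS}). Let $\Theta=t\frac d{dt}$, and define
\begin{align*}
D^k(f,g)&=\sum_{j=0}^k(-1)^j\binom kj\,\Theta^{k-j}f\;\Theta^jg,\\
\mathsf B(f,g)&=D^4(f,g)-2\Theta D^2(f,g)+(1-4s^2)D^2(f,g)-t^2fg .
\end{align*}
The form $\mathsf B$ is symmetric, and on powers it is given by
\begin{equation}\label{eq:Q}
\begin{gathered}
\mathsf B(t^\alpha,t^\beta)=\big(Q(\alpha,\beta)-t^2\big)t^{\alpha+\beta},\\
Q(\alpha,\beta)=(\alpha-\beta)^2\big((\alpha-\beta)^2-2(\alpha+\beta)+1-4s^2\big).
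\end{gathered}
\end{equation}

\begin{prop}\label{prop:hirota}
We have $\mathsf B(\phi,\phi)=0$ on $(0,\infty)$. Suppose in addition that $\phi=\tilde\phi+O(t^A)$ as $t\downarrow0$, where $\tilde\phi$ is a finite linear combination of $1$ and of functions $t^\alpha$, $t^\alpha\log t$ with $\alpha>0$. Then every term of $\mathsf B(\tilde\phi,\tilde\phi)$ whose power of $t$ is less than $A$ has coefficient zero.
\end{prop}

\begin{proof}
Differentiating \eqref{eq:sigma} gives
\[
\tau''\left(2t^2\tau'''+2t\tau''+12t(\tau')^2-8(s^2+\tau)\tau'-t\right)=0 .
\]
If $\tau''\equiv0$, then $\phi(0)=1$ forces $\phi(t)=e^{ct}$ for $t>0$. Since $\E|\X(s)|<\infty$ and $\phi$ is even, $\phi'(0)=0$. Thus $\phi\equiv1$, contrary to Proposition \ref{prop:tail}. By analyticity the second factor vanishes identically. With $L_k=\Theta^k\log\phi$, this reads
\[
L_4+6L_2^2-2(L_3+2L_1L_2)+(1-4s^2)L_2-\tfrac12t^2=0 .
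\]
Now $D^2(\phi,\phi)=2\phi^2L_2$ and $D^4(\phi,\phi)=2\phi^2(L_4+6L_2^2)$. Multiplying by $2\phi^2$ therefore gives $\mathsf B(\phi,\phi)=0$.

By \eqref{eq:bounded}, $E=\phi-\tilde\phi$ is holomorphic and bounded on $\{\Re t>0,\ |t|<1\}$. Cauchy's estimates give $\Theta^nE=O_n(1)$ as $t\downarrow0$, for every $n$. Apply the Landau--Kolmogorov inequality on unit intervals in the variable $\log t$. It gives $\Theta^jE=O(t^{A(1-j/n)})$ for $j<n$. Hence $\mathsf B(\tilde\phi,\tilde\phi)=O(t^{A'})$ for every $A'<A$, and the claim follows.
\end{proof}

The next proposition is where the nonlinearity is used.

\begin{prop}\label{prop:obstruction}
Let $A>2\kappa+2$, and let $p,q$ be polynomials with $q(0)\ne0$. Neither of the following can hold as $t\downarrow0$:
\begin{enumerate}
\item[(i)] $\kappa\notin\mathbb Z$ and $\phi(t)=p(t^2)+t^\kappa q(t^2)+O(t^A)$;
\item[(ii)] $\kappa\in2\mathbb Z$, $p'(0)=0$ and $\phi(t)=p(t)+t^\kappa q(t^2)\log t+O(t^A)$.
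\end{enumerate}
\end{prop}

\begin{proof}
Write the polynomial part as $1+at^2+\cdots$, and write $q(t^2)=b_0+b_1t^2+\cdots$.

In case (i), the classes of $0$, $\kappa$ and $2\kappa$ modulo $2$ are distinct. By Proposition \ref{prop:hirota}, the coefficients of $t^2$, $t^{\kappa+2}$ and $t^{2\kappa+2}$ give
\begin{align}
2Q(2,0)\,a&=1,\label{eq:one}\\
Q(\kappa+2,0)\,b_1+Q(\kappa,2)\,a\,b_0&=b_0,\label{eq:two}\\
2Q(\kappa+2,\kappa)\,b_0b_1-b_0^2&=0.\label{eq:three}
\end{align}

In case (ii), the action of $\mathsf B$ on terms with logarithms is found by differentiating \eqref{eq:Q} in $\alpha$ and $\beta$. The coefficient of $t^{2\kappa+2}\log^2t$ gives \eqref{eq:three}. The coefficient of $t^{\kappa+2}\log t$ gives \eqref{eq:two}. Here a product of two logarithmic terms could interfere only when $\kappa=2$, and it does not, because $Q$ vanishes to second order on the diagonal. If $\kappa\ge4$, the coefficient of $t^2$ gives \eqref{eq:one}. If $\kappa=2$, then $Q(\kappa,2)=0$ and \eqref{eq:one} is not needed.

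Since $4s^2=(\kappa-1)^2$, we have
\begin{align*}
Q(2,0)&=-4\kappa(\kappa-2), & Q(\kappa,2)&=-4\kappa(\kappa-2)^2,\\
Q(\kappa+2,0)&=4\kappa(\kappa+2)^2, & Q(\kappa+2,\kappa)&=-4\kappa(\kappa+2).
\end{align*}
In all cases $Q(\kappa,2)a=(\kappa-2)/2$, so \eqref{eq:two} gives
\[
b_1=\frac{4-\kappa}{8\kappa(\kappa+2)^2}\,b_0 .
\]
The left side of \eqref{eq:three} is then
\[
\Big(\frac{\kappa-4}{\kappa+2}-1\Big)b_0^2=-\frac{6b_0^2}{\kappa+2}\ne0 ,
\]
which is a contradiction.
\end{proof}

We now show that a shortage of close zeros leads to an expansion of the forbidden kind.

\begin{prop}\label{prop:expansion}
Let $\xi$ be $s$-stationary, let $0<A<B$, and suppose that $\E(d^*(0)^{-B})<\infty$. Then, as $\eta\downarrow0$,
\begin{equation}\label{eq:expansion}
\PP\big(|\xi'(0)|>1/\eta\big)=\sum_{\substack{m\ge1,\ k\ge0\\ 2sm+1+2k<A}}c_{m,k}\,\eta^{2sm+1+2k}+O(\eta^A).
\end{equation}
For each $m$ in the sum, $c_{m,0}>0$ if with positive probability $\xi$ has a zero of multiplicity $m$ in $(-1,1)$. Otherwise $c_{m,k}=0$ for all $k$.
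\end{prop}

\begin{proof}
Fix a smooth probability density $\psi$ that is positive on $(-1,1)$ and zero elsewhere. By \eqref{eq:stat}, the left side of \eqref{eq:expansion} equals $\E V(\eta)$, where
\[
V(\eta)=\int\psi(u)\,|\xi(u)|^{2s}\,\mathbf 1\big(|\xi(u)|<\eta|\xi'(u)|\big)\,du .
\]
We expand $V$ for a fixed realisation of $\xi$. Implied constants depend only on $s$, $A$, $B$ and $\psi$.

Let $M_R=\max_{|z|\le R}|\xi(z)|$ and $K=C_0(1+\log(M_{22}/M_2))$, where $C_0\ge1$ is a large absolute constant. Apply \eqref{eq:Landau} with $r=20$ at a point $z_0$ where $M_2$ is attained. We obtain
\begin{equation}\label{eq:logder}
\Big|\frac{\xi'(z)}{\xi(z)}-\sum_\rho\frac1{z-\rho}\Big|\le K,\qquad|z|\le3 ,
\end{equation}
where the sum has at most $K$ terms and includes all zeros with $|\rho|\le3$. Put
\[
\Lambda=K^{2A+1}\int_{-2}^2|\xi(u)|^{2s}d^*(u)^{-A}\,du .
\]
By Young's inequality, $K^{2A+1}d^*(u)^{-A}\le K^C+d^*(u)^{-B}$ for some $C$. Also $K^CM_2^{2s}\ll M_{22}^{2s}$. Therefore \eqref{eq:stat} gives
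\begin{equation}\label{eq:Lambda}
\E\Lambda\ll\E M_{22}^{2s}+\E\big(d^*(0)^{-B}\big)<\infty .
\end{equation}

For each real zero $\rho\in[-\frac32,\frac32]$, set
\[
r_\rho=\frac{d^*(\rho)}{100K},\qquad I_\rho=[\rho-r_\rho,\rho+r_\rho].
\]
These intervals are disjoint and lie in $[-2,2]$. Since $d^*$ is $1$-Lipschitz, $d^*\le2d^*(\rho)$ on $I_\rho$.

\emph{Points outside the intervals.}
Let $u\in[-1,1]$ lie in no $I_\rho$, and let $\ell$ be the distance from $u$ to the nearest zero. We claim that $d^*(u)\le101K\ell$. This is clear if $\ell\ge\frac12$. If the nearest zero is not real, its conjugate is equally near, so $d^*(u)\le\ell$. In the remaining case the nearest zero is a real $\rho\in[-\frac32,\frac32]$ with $\ell>r_\rho$, and
\[
d^*(u)\le\ell+d^*(\rho)\le101K\ell .
\]
By \eqref{eq:logder}, it follows that $|\xi'(u)/\xi(u)|\ll K^2/d^*(u)$. Bound the indicator in $V$ by $(\eta|\xi'/\xi|)^A$. These points then contribute $O(\eta^A\Lambda)$.

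\emph{The contribution $V_\rho(\eta)$ of one interval.}
Let $\rho$ have multiplicity $m\le K$, and write $r=r_\rho$. For complex $|v|\le2r$, \eqref{eq:logder} gives
\[
\frac{\xi'}{\xi}(\rho+v)=\frac mv+R(v),\qquad|R(v)|\le\frac{3K}{d^*(\rho)}=\frac3{100r},
\]
with $R$ holomorphic and real on the real axis. Hence, for $|w|\le2$ and some real $a_\rho\ne0$,
\[
\xi(\rho+rw)=a_\rho(rw)^m\exp\int_0^{rw}R,\qquad
\frac{\xi}{\xi'}(\rho+rw)=\frac rm\,Y(w),
\]
where
\[
Y(w)=\frac{w}{1+rwR(rw)/m}.
\]
We have $|Y(w)-w|\le0.07|w|$, and so $|Y'-1|\le0.14$ on the unit disc. Thus $Y$ is injective there, and its inverse $W$ is holomorphic on $|Y|<0.9$.

Put $x=m\eta/r$ and $\omega_\rho=|a_\rho|^{2s}r^{2sm+1}$. If $x\le\frac12$, a change of variables gives
\[
V_\rho(\eta)=\omega_\rho\int_{-x}^x|Y|^{2sm}\chi(Y)\,dY,
\]
where, with $W=W(Y)$,
\[
\chi(Y)=\psi(\rho+rW)\,W'\,\Big(1+\frac{rWR(rW)}m\Big)^{2sm}\exp\Big(2s\int_0^{rW}R\Big).
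\]
The last three factors are holomorphic and bounded on $|Y|<0.9$, uniformly in $m$. So each derivative of $\chi$ is uniformly bounded on $[-\frac12,\frac12]$. Taylor's theorem now yields
\begin{equation}\label{eq:Vrho}
V_\rho(\eta)=\omega_\rho\sum_{k:\ 2sm+1+2k<A}\frac{2\chi^{(2k)}(0)}{(2k)!}\,\frac{x^{2sm+1+2k}}{2sm+1+2k}+O(\omega_\rho x^A).
\end{equation}
This also holds for $x>\frac12$, because then $V_\rho(\eta)$ and every term of the sum are $O(\omega_\rho x^A)$.

\emph{Summation.}
We have $\omega_\rho\ll m\int_{I_\rho}|\xi|^{2s}$ and $1\le m/r\le100K^2/d^*(\rho)$. Hence
\[
\sum_\rho\omega_\rho(m/r)^A\ll\Lambda .
\]
So the errors in \eqref{eq:Vrho} add up to $O(\eta^A\Lambda)$, and the coefficients of each power of $\eta$ add up in absolute value to $O(\Lambda)$. Taking expectations and using \eqref{eq:Lambda} proves \eqref{eq:expansion}.

Finally, $\chi(0)=\psi(\rho)>0$ if $|\rho|<1$, while all derivatives of $\chi$ vanish at $0$ if $|\rho|\ge1$. This gives the assertion about the coefficients.
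\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abstract}]
Suppose that $\E(d^*(0)^{-B})<\infty$ for some $B>4s+4=2\kappa+2$. Choose $A\in(2\kappa+2,B)$ that is not an even integer, say $2n<A<2n+2$. Then \eqref{eq:expansion} is an expansion of the tail of $|\X(s)|$. Its smallest exponent is $\kappa$, so $c_{1,0}>0$ by Proposition \ref{prop:tail}.

We transfer this expansion to $\phi$ by means of
\[
1-\phi(2t)=t\int_0^\infty\sin(tx)\,\PP(|\X(s)|>x)\,dx .
\]
For $1<\alpha<2$, and by analytic continuation for every $\alpha>1$ that is not an even integer,
\[
t\int_1^\infty\frac{\sin(tx)}{x^{\alpha}}\,dx=\frac{\pi\,t^\alpha}{2\Gamma(\alpha)\sin(\pi\alpha/2)}-\sum_{j\ge0}\frac{(-1)^jt^{2j+2}}{(2j+1)!\,(2j+2-\alpha)} .
\]
At an even integer $\alpha$, the limit is a nonzero multiple of $t^\alpha\log t$ plus an even entire function.

After subtracting the terms $c_{m,k}x^{-2sm-1-2k}\mathbf 1(x\ge1)$ from the tail, the remainder is $O(\min(1,x^{-A}))$. In its integral, replace the sine by its Taylor polynomial of degree $2n-1$. This gives an even polynomial in $t$, with an error
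\[
\ll t\int_0^\infty\min\big((tx)^{2n+1},(tx)^{2n-1}\big)\,x^{-A}\,dx\ll t^A .
\]
Altogether,
\begin{equation}\label{eq:phiexp}
\phi(t)=p(t^2)+\sum_{m,k}\tilde c_{m,k}\,e_{2sm+1+2k}(t)+O(t^A).
\end{equation}
Here $p$ is a polynomial and each $\tilde c_{m,k}$ is a nonzero multiple of $c_{m,k}$. We have written $e_\alpha(t)=t^\alpha\log t$ if $\alpha$ is an even integer, and $e_\alpha(t)=t^\alpha$ otherwise. We reach a contradiction in each of three cases.

\emph{Case 1: $s\in\frac12+\mathbb Z$.}
Then $\kappa$ is even, and all exponents in the sum are integers at least $\kappa\ge2$. So \eqref{eq:phiexp} contradicts Proposition \ref{prop:obstruction}(ii).

\emph{Case 2: $s$ is irrational.}
Let $m\ge2$ satisfy $\alpha:=2sm+1<A$. A product of two terms of the sum in \eqref{eq:phiexp} has exponent in $2s\mathbb Z+2\mathbb Z$, and $\alpha$ is not in this set. The coefficient of $t^\alpha$ in Proposition \ref{prop:hirota} is therefore
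\[
2Q(\alpha,0)\,\tilde c_{m,0}=8\alpha^2s^2(m^2-1)\,\tilde c_{m,0}.
\]
It must vanish, so $c_{m,0}=0$, and hence $c_{m,k}=0$ for all $k$. Only $m=1$ remains, contradicting Proposition \ref{prop:obstruction}(i).

\emph{Case 3: $2s\notin\mathbb Z$ and $\E(d(0)^{-B})<\infty$.}
By \eqref{eq:stat}, the integral $\int_{-1}^1|\xi(u)|^{2s}d(u)^{-B}du$ is almost surely finite. Near a zero $\rho$ of multiplicity $m\ge2$ we have $d(u)\le|u-\rho|$. Such a zero in $(-1,1)$ would make the integral diverge if $2sm+1\le B$. Again only $m=1$ remains in \eqref{eq:phiexp}, contradicting Proposition \ref{prop:obstruction}(i).

Cases 1 and 2 prove the assertion about $d^*$. Since $d\le d^*$, Cases 1 and 3 prove the assertion about $d$.
\end{proof}

To apply Theorem \ref{thm:abstract} we need to construct $s$-stationary limits.

\begin{prop}\label{prop:limit}
Let $\xi^{(k)}$ be random holomorphic functions on discs exhausting $\mathbb C$, real on the real axis, with $\xi^{(k)}(0)=1$. Suppose that:
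\begin{enumerate}
\item[(a)] $\limsup_k\sup_{|z|\le R}\E|\xi^{(k)}(z)|^{2s}<\infty$ for every $R$;
\item[(b)] for each real $u$, identity \eqref{eq:stat} holds for $\xi^{(k)}$ up to $o(1)$, whenever $F$ is bounded and depends only on the values in a fixed disc;
\item[(c)] $\E|(\xi^{(k)})'(0)|^{2h}\to\E|\X(s)|^{2h}$ for all $h$ in a nonempty open interval $J\subset(0,s+\frac12)$.
\end{enumerate}
Then a subsequence converges in distribution, for the topology of locally uniform convergence, to an $s$-stationary $\xi$ with $|\xi'(0)|$ distributed as $|\X(s)|$.
\end{prop}

\begin{proof}
Since $|\xi^{(k)}|^{2s}$ is subharmonic, (a) bounds $\E\sup_{|z|\le R}|\xi^{(k)}|^{2s}$ for large $k$. Montel's theorem gives tightness. Let $\xi$ be a subsequential limit. It inherits the moment bounds by Fatou's lemma.

As $\xi$ has finitely many zeros in each compact set, $\PP(\xi(u)\xi(-u)=0)=0$ for all but countably many real $u$. Fix such a $u$. Taking $F(f)=\mathbf 1(|f(-u)|\le1/M)$ in (b) gives
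\[
\limsup_k\E\left(|\xi^{(k)}(u)|^{2s}\,\mathbf 1\big(|\xi^{(k)}(u)|\ge M\big)\right)\le\PP\big(|\xi(-u)|\le1/M\big).
\]
The right side tends to zero as $M\to\infty$. We may therefore pass to the limit in (b) for bounded continuous $F$, and \eqref{eq:stat} follows for all Borel $F\ge0$.

Since $J$ is open, (c) also gives uniform integrability, so $\E|\xi'(0)|^{2h}=\E|\X(s)|^{2h}$ on $J$. Both sides are holomorphic for $\Re h\in J$. By uniqueness of Mellin transforms, the two laws agree on $(0,\infty)$, and hence on $[0,\infty)$.
\end{proof}

\begin{prop}\label{prop:hardy}
Assume $\mathrm H(s)$. Let $y$ have law $\PP_T$, and put
\[
\xi^{T}(z)=\frac{\Z(y+2z/\log T)}{\Z(y)} .
\]
Then (a), (b) and (c) hold along any sequence $T\to\infty$.
\end{prop}

\begin{proof}
Subtracting \eqref{eq:Hughes} at $T$ from \eqref{eq:Hughes} at $2T$ gives (c), as well as
\[
\int_T^{2T}|\Z|^{2s}\sim c(s)\,T(\log T)^{s^2}.
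\]
The two sides of \eqref{eq:stat} differ only in that the range of integration $[T,2T]$ is shifted by $2u/\log T$. By \eqref{eq:Hughes} with $h=0$, a unit interval near $T$ or $2T$ contributes $o(T(\log T)^{s^2})$. This proves (b).

For (a), we may assume by symmetry that $\Im z\le0$. Stirling's formula gives
\[
|\Z(y-i\sigma)|\ll_R|\zeta(\tfrac12+\sigma+iy)|,\qquad y\asymp T,\quad0\le\sigma\le2R/\log T .
\]
Fix an integer $n\ge1$ with $2sn\ge2$. The function
\[
f(w)=\zeta(w)\,\frac{w-1}{w}\,\Big(1+\frac wT\Big)^{-n}
\]
is bounded and holomorphic on $\Re w\ge\frac12$. So $|f|^{2s}$ is at most the Poisson integral of its boundary values, and
\[
\int_{\mathbb R}|f(\tfrac12+\sigma+iy)|^{2s}dy\le\int_{\mathbb R}|f(\tfrac12+iy)|^{2s}dy\ll T(\log T)^{s^2}.
\]
The last bound follows from \eqref{eq:Hughes} with $h=0$ and a dyadic decomposition. Since $|f|\asymp|\zeta|$ in the region of interest, (a) follows.
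\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gaps}]
Let $\xi$ be a limit along a sequence $T_k$, as provided by Propositions \ref{prop:limit} and \ref{prop:hardy}. If $\xi^T$ has at least two zeros in $|z|<\delta/2$, then $y\in\mathcal E_T(0,\delta)$. By Hurwitz's theorem, having at least two zeros in an open disc is an open condition. Hence, for $\delta\le2$,
\begin{equation}\label{eq:portmanteau}
\PP\big(d(0)<\delta/2\big)\le\liminf_k\PP_{T_k}\big(\mathcal E_{T_k}(0,\delta)\big).
\end{equation}

If the first displayed assertion of the theorem failed for some $\delta$, it would fail for a $\delta\le2$. We could then choose $T_k$ so that the right side of \eqref{eq:portmanteau} is zero. Thus $d(0)\ge\delta/2$ almost surely, contrary to Theorem \ref{thm:abstract}. This proves the first assertion, and with it $\liminf g_n=0$.

If the second failed for some $A>4s+4$, then \eqref{eq:portmanteau} would give $\PP(d(0)<\delta)=O(\delta^A)$. Then $\E(d(0)^{-B})<\infty$ for $4s+4<B<A$, again contrary to Theorem \ref{thm:abstract}.
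\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:distinct}]
Suppose that no suitable $\delta'$ exists for some $\delta$, which we may take to be at most $2$. Choose $T_k\to\infty$ with
\[
\PP_{T_k}\big(\mathcal E_{T_k}(1/k,\delta)\big)\le1/k .
\]
Pass to a subsequence along which $\xi^{T_k}$ converges to $\xi$. By Skorokhod's theorem, we may assume that the convergence is almost sure. By RH and Hurwitz's theorem, all zeros of $\xi$ are real.

Suppose that $\xi$ has two distinct zeros in $(-\delta/2,\delta/2)$, and choose them consecutive. For large $k$, the function $\xi^{T_k}$ has zeros near each of them and none in the middle third of the interval between them. So the event $\mathcal E_{T_k}(1/k,\delta)$ occurs for all large $k$. By Fatou's lemma this has probability zero. Hence $d^*(0)\ge\delta/2$ almost surely, contrary to Theorem \ref{thm:abstract}.

Taking $\delta=1$, we find infinitely many $g_n$ in a compact subinterval of $(0,\frac12)$. So the Alternative Hypothesis fails.
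\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:count}]
Take $s'>s$ close to $s$. The bound
\[
\int_T^{2T}|\Z|^{2s'}\ll T(\log T)^{s'^2}
\]
holds unconditionally for $s'\le2$ by \cite{HRS}, and on RH for all $s'>0$ by \cite{Harper}. If $\PP_T(\mathcal E)\gg1$, H\"older's inequality gives
\[
T(\log T)^{s^2}\ll|\mathcal E|^{1-s/s'}\big(T(\log T)^{s'^2}\big)^{s/s'},
\]
that is, $|\mathcal E|\gg T(\log T)^{-ss'}$.

Apply this to $\mathcal E=\mathcal E_T(\delta',\delta)$. Each $n$ accounts for a subset of $\mathcal E$ of measure at most $2\delta/\log T$. So there are $\gg T(\log T)^{1-ss'}$ indices $n$ with $\gamma_n\le3T$ and
\[
\frac{\delta'}{2\pi}+o(1)\le g_n\le\frac{\delta}{\pi}+o(1).
\]
Replace $T$ by $T/3$, decrease $\delta'$, and choose $s'$ with $ss'<s^2+\varepsilon$.
\end{proof}

\section{Joint Moments of the Alternative Circular Unitary Ensemble}\label{sec:ACUE}

In this section we determine the values of $s$ for which Hughes's constants hold in the matrix model of the Alternative Hypothesis. Following Tao \cite{Tao}, choose a set $\{\omega_1,\dots,\omega_N\}$ of $2N$-th roots of unity with probability $(2N)^{-N}|\Delta(\omega)|^2$. Let $\varphi$ be an independent uniform angle, and let $\mathbf V$ have eigenvalues $e^{i\varphi}\omega_j$. Every gap between eigenangles of $\mathbf V$ is a positive multiple of half the mean spacing. Define $\widetilde{\mathcal R}_N(s,h)$ by \eqref{eq:RN}, with $\mathbf V$ in place of $\mathbf U$.

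\begin{thm}\label{thm:ACUE}
Let $s>0$.
\begin{enumerate}
\item[(i)] If $s$ is an integer and $N\ge s$, then
\[
\widetilde{\mathcal R}_N(s,h)=\mathcal R_N(s,h)\qquad\text{for all }-\tfrac12<h<s+\tfrac12 .
\]
\item[(ii)] If $s$ is not an integer, there is no nonempty open interval of values of $h\in(0,s+\frac12)$ on which
\[
\frac{\widetilde{\mathcal R}_N(s,h)}{N^{2h}\,\widetilde{\mathcal R}_N(s,0)}\longrightarrow2^{-2h}\,\E|\X(s)|^{2h}.
\]
\end{enumerate}
\end{thm}

For integer $h$, part (i) follows from the work of Rodgers and Vallabhaneni \cite{RV}. For other $h$ the integrand is not a polynomial. We use instead that the exponential of the logarithmic derivative is a bounded holomorphic function of the rotation. The same principle underlies the Cauchy law of Aizenman and Warzel \cite{AW}.

\begin{proof}[Proof of Theorem \ref{thm:ACUE}]
(i) For $t\ge0$ let
\[
w(z)=(2-z-z^{-1})^s\exp\Big(-t\,\frac{1+z}{1-z}\Big).
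\]
On the unit circle $\frac{1+e^{i\theta}}{1-e^{i\theta}}=i\cot\frac\theta2$, so for any unitary matrix without the eigenvalue $1$,
\[
\prod_jw(e^{i\theta_j})=|\mathbf G(0)|^{2s}\exp\big(2it\,\mathbf G'(0)/\mathbf G(0)\big).
\]
By Andr\'eief's identity, the mean of this product under Haar measure is $\det[\hat w(j-k)]_{j,k=1}^N$. By the same identity, its mean for $\mathbf V$, given $\varphi$, is $\det[a_{j-k}(\varphi)]_{j,k=1}^N$, where
\[
a_n(\varphi)=\frac1{2N}\sum_{\omega^{2N}=1}w(e^{i\varphi}\omega)\,(e^{i\varphi}\omega)^{-n}.
\]

The function $a_n$ is bounded, with Fourier series $\sum_m\hat w(n+2Nm)e^{2iNm\varphi}$. Since $z^sw(z)$ is bounded and holomorphic in the unit disc, $\hat w(l)=0$ for $l<-s$. If $|n|<N$ and $m<0$, then $n+2Nm\le-N-1<-s$. Thus each $a_{j-k}$ belongs to the Hardy space $H^\infty$, and its mean is $\hat w(j-k)$.

Taking the mean is multiplicative on $H^\infty$. The mean over $\varphi$ of $\det[a_{j-k}(\varphi)]$ is therefore $\det[\hat w(j-k)]$. Complex conjugation covers $t<0$. Hence $\mathbf G'(0)/\mathbf G(0)$ has the same distribution in the two ensembles after weighting by $|\mathbf G(0)|^{2s}$, and the total weights are equal. This proves (i).

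(ii) Weight the law of $\mathbf V$ by $|\mathbf G_{\mathbf V}(0)|^{2s}$ and normalise it. Put
\[
\xi^{(N)}(z)=\frac{\mathbf G_{\mathbf V}(2z/N)}{\mathbf G_{\mathbf V}(0)} .
\]
Rotation invariance gives \eqref{eq:stat} exactly. For $\Im\theta\ge0$ we have
\[
|\mathbf G_{\mathbf V}(\theta)|=e^{N\Im\theta/2}\,|\det(1-e^{i\theta}\mathbf V^{-1})| .
\]
The circular means of a subharmonic function increase with the radius, so $\E|\xi^{(N)}(z)|^{2s}\le e^{2s|\Im z|}$. Thus (a) and (b) of Proposition \ref{prop:limit} hold, and convergence on an interval would give (c).

The zeros of $\xi^{(N)}$ are simple and at least $\pi/2$ apart. Any limit therefore has $d(0)\ge\pi/4$, which contradicts Theorem \ref{thm:abstract}.
\end{proof}

\begin{rmk}
For a positive integer $s$, part (i) and \cite{AKW} show that (c) does hold for $\xi^{(N)}$. Proposition \ref{prop:limit} then gives an $s$-stationary function with uniformly separated zeros and with $|\xi'(0)|$ distributed as $|\X(s)|$. Together with Theorem \ref{thm:abstract}, this shows that for $s>0$ such a function exists if and only if $s$ is an integer.
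\end{rmk}

\begin{thebibliography}{99}
\bibitem{AW} M. Aizenman and S. Warzel, On the ubiquity of the Cauchy distribution in spectral problems, \emph{Probab. Theory Related Fields} 163 (2015).
\bibitem{ABGS} T. Assiotis, B. Bedert, M. A. Gunes and A. Soor, On a distinguished family of random variables and Painlev\'e equations, \emph{Probab. Math. Phys.} 2 (2021).
\bibitem{AKW} T. Assiotis, J. P. Keating and J. Warren, On the joint moments of the characteristic polynomials of random unitary matrices, \emph{Int. Math. Res. Not.} (2022).
\bibitem{BS} M. Bershtein and A. Shchechkin, Bilinear equations on Painlev\'e $\tau$ functions from CFT, \emph{Comm. Math. Phys.} 339 (2015).
\bibitem{BO} A. Borodin and G. Olshanski, Infinite random matrices and ergodic measures, \emph{Comm. Math. Phys.} 223 (2001).
\bibitem{BW} T. Bothner and F. Wei, Joint moments of characteristic polynomials in the circular Jacobi ensemble and Painlev\'e equations, arXiv:2608.24423.
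\bibitem{CNN} R. Chhaibi, J. Najnudel and A. Nikeghbali, The circular unitary ensemble and the Riemann zeta function: the microscopic landscape and a new approach to ratios, \emph{Invent. Math.} 207 (2017).
\bibitem{CG} J. B. Conrey and A. Ghosh, A mean value theorem for the Riemann zeta-function at its relative extrema on the critical line, \emph{J. London Math. Soc.} 32 (1985).
\bibitem{CI} J. B. Conrey and H. Iwaniec, Spacing of zeros of Hecke $L$-functions and the class number problem, \emph{Acta Arith.} 103 (2002).
\bibitem{CS} J. B. Conrey and N. C. Snaith, Applications of the $L$-functions ratios conjectures, \emph{Proc. London Math. Soc.} 94 (2007).
\bibitem{CH} M. J. Curran and A. Heycock, Sharp bounds for joint moments of the Riemann zeta function, preprint (2024).
\bibitem{FGL} D. W. Farmer, S. M. Gonek and Y. Lee, Pair correlation of the zeros of the derivative of the Riemann $\xi$-function, \emph{J. London Math. Soc.} 90 (2014).
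\bibitem{GIL} O. Gamayun, N. Iorgov and O. Lisovyy, How instanton combinatorics solves Painlev\'e VI, V and IIIs, \emph{J. Phys. A} 46 (2013).
\bibitem{Harper} A. J. Harper, Sharp conditional bounds for moments of the Riemann zeta function, arXiv:1305.4618.
\bibitem{HRS} W. Heap, M. Radziwi\l\l\ and K. Soundararajan, Sharp upper bounds for fractional moments of the Riemann zeta function, \emph{Q. J. Math.} 70 (2019).
\bibitem{Hughes} C. P. Hughes, \emph{On the characteristic polynomial of a random unitary matrix and the Riemann zeta function}, PhD thesis, University of Bristol (2001).
\bibitem{Jimbo} M. Jimbo, Monodromy problem and the boundary condition for some Painlev\'e equations, \emph{Publ. Res. Inst. Math. Sci.} 18 (1982).
\bibitem{KS} J. P. Keating and N. C. Snaith, Random matrix theory and $\zeta(1/2+it)$, \emph{Comm. Math. Phys.} 214 (2000).
\bibitem{LR} J. C. Lagarias and B. Rodgers, Higher correlations and the alternative hypothesis, \emph{Q. J. Math.} 71 (2020).
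\bibitem{LV} Y. Li and B. Valk\'o, Operator level limit of the circular Jacobi $\beta$-ensemble, \emph{Random Matrices Theory Appl.} 11 (2022).
\bibitem{Mon} H. L. Montgomery, The pair correlation of zeros of the zeta function, \emph{Proc. Sympos. Pure Math.} 24 (1973).
\bibitem{NW} J. Najnudel and F. Wei, Joint complex moments of the Riemann zeta function and its derivative, arXiv:2611.21551.
\bibitem{Pre} S. Preobrazhenski\u{\i}, A small improvement in the gaps between consecutive zeros of the Riemann zeta-function, \emph{Res. Number Theory} 2 (2016).
\bibitem{Qiu} Y. Qiu, Infinite random matrices and ergodic decomposition of finite and infinite Hua--Pickrell measures, \emph{Adv. Math.} 308 (2017).
\bibitem{RV} B. Rodgers and H. S. Vallabhaneni, Autocorrelations of characteristic polynomials for the Alternative Circular Unitary Ensemble, \emph{Glasg. Math. J.} 66 (2024).
\bibitem{Tao} T. Tao, The alternative hypothesis for unitary matrices, blog post, \emph{What's New} (2019).
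\bibitem{Tit} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press (1986).
\end{thebibliography}

\end{document}
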